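\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\G}{\mathcal G}
\newcommand{\LL}{\mathcal L}
\newcommand{\fg}{\langle f,g\rangle}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\announce}[2]{\par\medskip\noindent{\bf Theorem \ref{#1}.} {\it #2}\par\medskip}

\begin{document}

\title{On groups generated by two multi-twists of mixed sign}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Leininger showed that two positive multi-twists generate a free group exactly
when their configuration graph has a component which is not a Dynkin diagram.
We allow negative exponents. If the curves cut off no unmarked disks, such a
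component still forces freeness provided no exponent equals $-1$, and we list
the non-free cases up to one undecided configuration. In the same setting a
cycle in the graph forces freeness for all exponents. We also prove a cycle
criterion valid on every surface, and deduce that the squares of two
non-commuting multi-twists always generate a free group.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be an oriented surface of finite type, with punctures regarded as
marked points. A \emph{multi-twist} is a product of nonzero powers of Dehn
twists about disjoint, pairwise non-isotopic, essential simple closed curves.
We study the subgroup of $\Mod(S)$ generated by two multi-twists
\[
f=\prod_{a\subset A}T_a^{m(a)},\qquad g=\prod_{b\subset B}T_b^{m(b)},
\]
where the multicurves $A$ and $B$ meet minimally. We call $\fg$ \emph{free} if
it is free on $f$ and $g$.

The \emph{configuration graph} $\G$ has the curves of $A$ and $B$ as vertices
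and the points of $A\cap B$ as edges. We write $d(c)$ for the valence of a curve
$c$, and call $c$ \emph{heavy} if $|m(c)|\ge2$. A component of $\G$ is
\emph{recessive} if it is a single curve, or if replacing each curve $c$ by
$|m(c)|$ parallel copies turns it into a Dynkin diagram of type $A$, $D$ or $E$.
Otherwise it is \emph{dominant}. Our starting point is \cite[Theorem 6.1]{Le}.

\begin{theorem}[Leininger]\label{old}
If all exponents are positive, then $\fg$ is free if and only if $\G$ has a
dominant component.
\end{theorem}

The proof uses Thurston's flat structure, in which $f$ and $g$ are affine. There
is no such structure when a multi-twist has exponents of both signs, and much
less has been known in that case. Using an inequality of Ivanov \cite{Iv},
Mangahas \cite[Proposition 3.3]{Ma} showed that $\langle f^k,g^k\rangle$ is free
for $k\ge4$ unless $f$ and $g$ commute. Loa \cite{Lo} proved freeness when $A$
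and $B$ are far apart in the curve graph, and Leininger and Margalit \cite{LM}
proved it for all non-commuting pairs of pure braids. De Pool \cite{dP}
determined when $f$ and $g$ satisfy the braid relation.

Our method is to track a single short piece of a curve under the twists, rather
than its total intersection number with $A$ or $B$. A suitable piece cannot be
cancelled by twisting of the opposite sign nearby.

\subsection{The classification}

A \emph{face} is a component of $S\setminus(A\cup B)$, and a \emph{disk face} is
one which is a disk with no marked point. Every configuration can be realized
without disk faces, for instance in its own regular neighborhood. The absence of
disk faces is also a hypothesis in Humphries' work \cite{Hu} on groups generated
by Dehn twists. Let $\LL(m,r)$ denote the path of $r+1$ curves with exponents
$m,1,\dots,1$, in this order.

\announce{main}{Suppose that no exponent equals $-1$, and that no component of
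$\G$ containing a negative exponent borders a disk face. If some component is
dominant, or is $\LL(-2,r)$ with $r\ge4$, then $\fg$ is free. The converse holds
provided no component is $\LL(-2,3)$.}

This contains Theorem \ref{old}, which we use for the positive components. The
range of exponents is optimal: once $-1$ is allowed there are dominant stars, of
arbitrarily large valence, whose groups are not free (Proposition \ref{star}).
Note also that $\LL(-2,r)$ is recessive, so a change of sign can destroy all
relations.

\subsection{Arbitrary exponents}

With no restriction on the exponents, relations are confined to trees.

\announce{trees}{Suppose there are no disk faces and $\fg$ is not free. Then
every component of $\G$ is a tree with at most one heavy curve. A heavy curve $c$
with $d(c)=1$ has $|m(c)|\le3$, and along one with $d(c)\ge2$ the exponents of
the crossing curves are alternately $1$ and $-1$.}

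Disk faces play no role in Theorem \ref{old}, but they matter for mixed signs. On
the closed surface of genus two there is a cycle of six curves for which $fg$ has
finite order (Proposition \ref{hexagon}), and marking the four faces makes the
group free. Theorem \ref{cycles} gives a cycle criterion which holds on every
surface, with a threshold that this example shows to be sharp.

\subsection{Squares}

That criterion has the following consequence, which needs no hypothesis on the
faces.

\announce{squares}{On any surface, if $A$ meets $B$ and every curve is heavy,
then $\fg$ is free. Hence if $f$ and $g$ are any two non-commuting multi-twists,
then $\langle f^k,g^l\rangle$ is free whenever $|k|,|l|\ge2$.}

This lowers Mangahas' exponent from $4$ to $2$. It is optimal, since Proposition
\ref{star} provides a non-commuting pair for which no $\langle f,g^l\rangle$ is
free.

\medskip\noindent{\bf Remark.} We do not classify all pairs of multi-twists. We
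leave undecided the configuration $\LL(-2,3)$, many trees in which both $1$ and
$-1$ occur, and many configurations with disk faces and mixed signs. See Section
\ref{questions}.

\medskip
Section \ref{background} contains preliminaries and the relations just mentioned.
In Section \ref{paths} we describe the action of multi-twists on edge paths and
prove Theorem \ref{trees}. Theorem \ref{main} is proved in Section
\ref{classification}. Section \ref{disks} treats disk faces and proves Theorem
\ref{squares}. Section \ref{applications} gives two applications and some
questions.

\section{Surface topology and mapping class groups}\label{background}

See \cite{FM} for the standard facts on Dehn twists. From now on $k$ and $l$
denote arbitrary nonzero integers.

\subsection{Reduction to the filling case}

For a component $C$ of $A\cup B$, let $\Sigma_C$ be a regular neighborhood of $C$
together with the disk faces bordering it. Cap each boundary circle of $\Sigma_C$
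with a once-marked disk. Let $G_C$ be the group generated on the capped surface
by the factors of $f$ and $g$ belonging to $C$. It is trivial if $C$ is a single
curve.

\begin{lemma}\label{reduce}
The group $\fg$ is free if and only if some $G_C$ is free.
\end{lemma}

\begin{proof}
We recall the argument of \cite[Proposition 10.2]{Le}, which does not use the
signs. Let $\overline G$ be the group generated by $f$ and $g$ in
$\prod_C\Mod(\Sigma_C,\partial\Sigma_C)$. It maps onto $\fg$ and into
$\prod_CG_C$. Both kernels consist of products of boundary twists, so they are
central. If some $G_C$ is free, then $\overline G$ is free, hence centerless and
isomorphic to $\fg$. If no $G_C$ is free, then some nontrivial word $w$ dies in
all of them, since finitely many nontrivial normal subgroups of a free group
intersect nontrivially. Then $[w,f]$ and $[w,g]$ die in $\overline G$, and one of
them is a nontrivial word.
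\end{proof}

Thus in proving freeness we may assume that $A\cup B$ is connected, that $A$
meets $B$, and that every face is a disk with at most one marked point.

\subsection{Ping-pong}

\begin{lemma}\label{ping}
Let $X\ne Y$ be sets of isotopy classes of curves with $f^kX\subset Y$ and
$g^lY\subset X$ for all $k,l$. Then $\fg$ is free.
\end{lemma}

\begin{proof}
By symmetry suppose $\gamma\in X\setminus Y$. Every nontrivial word is conjugate
to a reduced word which begins and ends with a power of $f$. Such a word sends
$\gamma$ into $Y$, so it moves $\gamma$.
\end{proof}

\subsection{Relations}

An \emph{alternating star} is a component consisting of a curve $c$, with any
exponent, and a positive even number of curves meeting $c$ once each, whose
exponents are alternately $1$ and $-1$ along $c$. It is dominant if $d(c)\ge4$ or
$c$ is heavy. Relations like the following are familiar from the work of
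Labru\`ere \cite{La} and Wajnryb \cite{Wa}.

\begin{proposition}\label{star}
The group of an alternating star is not free. Neither are those of $\LL(-2,1)$,
$\LL(-3,1)$ and $\LL(-2,2)$.
\end{proposition}

\begin{proof}
Say $B=c$. The curve $f(c)$ is obtained from $A\cup c$ by smoothing the crossings
alternately to the left and to the right. It therefore enters and leaves each arc
of $c\setminus A$ on the same side of $c$, and can be pushed off $c$. So $g$
commutes with $fgf^{-1}$.

For $\LL(-2,1)$ and $\LL(-3,1)$, invert one generator and apply Theorem
\ref{old}. For $\LL(-2,2)$ write $f=T_a^{-2}T_{a'}$ and $g=T_b$. By the first
paragraph $T_a^{-1}T_{a'}(b)$ is disjoint from $b$. Both of these curves meet $a$
once, so $i(f(b),b)=1$. Hence $g$ and $fgf^{-1}$ satisfy the braid relation.
\end{proof}

\begin{proposition}\label{hexagon}
The closed surface of genus two contains a cycle of curves $c_1,\dots,c_6$, with
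four hexagonal faces, whose twists $T_i$ have the following property. For every
$n\ne0$, the multi-twists $f=T_1T_3^nT_5^{-1}$ and $g=T_2T_4^{-1}T_6^{-n}$
satisfy $(fg)^6=1$.
\end{proposition}

\begin{proof}
Let $c_1,\dots,c_5$ be the standard chain and put $\rho=T_1T_5^{-1}T_2T_4^{-1}$.
Both $(T_1T_2)^6$ and $(T_4T_5)^6$ equal the twist about the curve separating
$c_1\cup c_2$ from $c_4\cup c_5$, so $\rho^6=1$.

Let $c_6=\rho(c_3)$. Since $\rho(c_1)=c_2$ and $\rho(c_5)=c_4$, this curve misses
$c_2$ and $c_4$. The curve $T_2T_4^{-1}(c_3)$ misses $c_3$ by the previous proof,
and meets $c_1$ and $c_5$ once each, so the same is true of $c_6$. Thus $\G$ is a
cycle of length six, and every face has at least six corners. The curves fill, so
there are four faces, with $24$ corners in all.

Finally, $fg=T_3^n\rho T_6^{-n}$ is conjugate to
$T_3^nT_6^{-n}\rho=T_3^n\rho T_3^{-n}$.
\end{proof}

\section{The action on edge paths}\label{paths}

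In Sections \ref{paths} and \ref{classification} all computations take place
under the assumption that every face is a once-marked disk. The punctured surface
then deformation retracts onto the four-valent graph $A\cup B$. So each curve is
represented by a unique cyclically reduced edge path, which we regard as
bi-infinite and periodic. A curve \emph{contains} a finite path if that path or
its reverse occurs in the representative.

\subsection{Runs}

The universal cover of $A\cup B$ is a tree. We may therefore orient the lifts of
the curves so that all crossings of a lift of $A$ with a lift of $B$ are
positive. This gives a sign to each edge of an edge path, well defined up to
changing all signs at once.

An \emph{$A$-run} is the subpath, possibly empty, between two consecutive
$B$-edges. It lies on one curve of $A$ and has a signed length $x$. If the two
$B$-edges have the same sign $s$, they lie on opposite sides of that curve and we
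call the run \emph{crossing}. Otherwise it is \emph{returning}, and then $x\ne0$.
We define $B$-runs in the same way. We take positive twists to turn left.

\begin{lemma}\label{rule}
The map $f^k$ keeps all $B$-edges, with their signs, and all returning $A$-runs.
It changes a crossing run on $a\subset A$ by
\[ x\mapsto x-sk\,m(a)d(a). \]
Likewise $g^l$ changes only the crossing $B$-runs, by $x\mapsto x+sl\,m(b)d(b)$.
\end{lemma}

\begin{proof}
Push the path slightly off the graph, so that it meets $A$ once for each crossing
$A$-run and nowhere else. Twisting inserts $|km(a)|$ circuits of $a$ at each
intersection with $a$, in the stated direction. The new path is reduced, since a
run can become empty only between two edges of the same sign. The argument for
$g$ is the same.
\end{proof}

A curve \emph{follows $A$ through} a vertex $P$ if it contains the two-edge path
in $A$ centered at $P$. It \emph{follows $A$ over} an $A$-edge $e$ if it contains
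the three-edge path in $A$ centered at $e$. The same terms apply to $B$, and the
next lemma also holds with the roles of $A$ and $B$ exchanged.

\begin{lemma}\label{moves}
Let $\gamma$ be a curve, and let $P$ be a vertex and $e$ an edge of $a\subset A$.
\begin{enumerate}
\item If $\gamma$ follows $B$ through $P$, then $f^k\gamma$ has a run from $P$ to
$P$ which goes at least $|m(a)|$ times around $a$. So it follows $A$ through
every other vertex of $a$, and also through $P$ if $a$ is heavy.
\item If $\gamma$ follows $A$ over $e$, and the curves of $B$ through the ends of
$e$ have exponents of the same sign, then $e$ is a crossing run of $g^l\gamma$.
\item If $e$ is a crossing run of $\gamma$, then $f^k\gamma$ follows $A$ through
every vertex of $a$ not on $e$. If moreover $|m(a)|\ge4$, or $a$ is heavy and
$d(a)\ge2$, then $f^k\gamma$ follows $A$ over $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
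In (1) there is an empty crossing $A$-run at $P$. In (2) there are empty crossing
$B$-runs at both ends of $e$, and they become runs of the same sign. For (3),
unroll $a$ to a line with period $d=d(a)$, so that $e=[0,1]$. The new run goes
from $0$ to $1+jd$, where $|j|\ge|m(a)|$. Its interior contains representatives
of the residues $2,\dots,d-1$. It contains $[d-1,d+2]$ if $j\ge2$, it contains
$[-d-1,-d+2]$ if $j\le-2$ and $d\ge2$, and it contains $[-3,0]$ if $j\le-4$ and
$d=1$.
\end{proof}

We will apply Lemma \ref{ping} by giving two lists of finite paths. The sets $X$
and $Y$ consist of the curves containing a path from the first and second list
respectively. Every path on the first list will have a $B$-edge, every path on
the second will have an $A$-edge, and some listed path will lie along a single
curve of $A$ or $B$. That curve belongs to exactly one of $X$ and $Y$, so
$X\ne Y$.

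\subsection{Cycles and heavy curves}

\begin{theorem}\label{trees}
Suppose there are no disk faces and $\fg$ is not free. Then every component of
$\G$ is a tree with at most one heavy curve. A heavy curve $c$ with $d(c)=1$ has
$|m(c)|\le3$, and along one with $d(c)\ge2$ the exponents of the crossing curves
are alternately $1$ and $-1$.
\end{theorem}

\begin{proof}
By Lemma \ref{reduce} we may work with one component. Suppose it has a cycle
(possibly a double edge) or two heavy curves. Then it has a closed walk which
backtracks only at heavy curves. The edges of this walk are points
$P_0,\dots,P_{2n}=P_0$ of $A\cap B$. Here $P_i$ and $P_{i+1}$ lie on a common
curve, in $A$ for even $i$ and in $B$ for odd $i$, and they are distinct unless
that curve is heavy. Let $X$ consist of the curves which follow $B$ through some
$P_i$ with $i$ even, and $Y$ of those which follow $A$ through some $P_i$ with
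$i$ odd. Lemmas \ref{moves}(1) and \ref{ping} show that the group is free.

So the component is a tree with at most one heavy curve $c$, say in $A$. If the
last assertion fails, some edge $e$ of $c$ satisfies the sign condition of Lemma
\ref{moves}(2), and the last clause of Lemma \ref{moves}(3) applies to $c$. Let
$X$ consist of the curves having $e$ as a crossing run, and $Y$ of those which
follow $A$ over $e$. Again the group is free.
\end{proof}

In particular, without disk faces the group is free whenever $|m(c)|d(c)\ge2$ for
all $c$. For positive exponents this is a theorem of Hamidi-Tehrani
\cite[Theorem 3.2]{HT}.

\section{The classification}\label{classification}

\begin{theorem}\label{main}
Suppose that no exponent equals $-1$, and that no component of $\G$ containing a
negative exponent borders a disk face. If some component is dominant, or is
$\LL(-2,r)$ with $r\ge4$, then $\fg$ is free. The converse holds provided no
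component is $\LL(-2,3)$.
\end{theorem}

After Theorem \ref{trees}, what remains are the trees with one leaf of exponent
$-2$ or $-3$ and all other exponents equal to $1$.

\subsection{Branched trees}

\begin{lemma}\label{branch}
Let $\G$ be a tree with a heavy leaf and all other exponents equal to $1$. If
some curve $c$ has $d(c)\ge3$, then $\fg$ is free.
\end{lemma}

\begin{proof}
Repeat the first argument in the proof of Theorem \ref{trees}, using the walk
from the heavy leaf to $c$ and back. Only the backtracking at $c$ needs
attention. Say $c\subset A$, and let $P$ be the point of $c$ used by the walk.
Choose an edge $e$ of $c$ which does not end at $P$. The curves crossing its ends
have exponent $1$.

Suppose $\gamma$ follows $B$ through $P$, and apply the three parts of Lemma
\ref{moves} in turn. First, $f^k\gamma$ follows $A$ over $e$. Next, $e$ is a
crossing run of $g^lf^k\gamma$. Finally, any further nonzero power of $f$
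produces a curve which follows $A$ through $P$. So it suffices to add the
intermediate paths to the two lists.
\end{proof}

\subsection{Long paths}

Number the curves of $\LL(m,r)$ as $c_0,\dots,c_r$, with $m(c_0)=m$ and the even
curves in $A$. We record an edge path as a word, writing $j$ or $\bar j$ for a
positive or negative edge of $c_j$, and $j^x$ for a run on $c_j$ of signed length
$x$.

The rules of Lemma \ref{rule} are unchanged by reading words backwards. They are
also unchanged by switching the signs of all even letters, or of all odd letters,
if $(k,l)$ is replaced by $(-k,-l)$. Each word below stands for all its images
under these symmetries.

When two equal letters are adjacent, the context locates the vertex between them.
In $1\,1\,0$, for example, the second edge ends on $c_0$, so it begins on $c_2$,
and $f^k$ inserts $2^{-2k}$ there.

\begin{lemma}\label{three}
The group of $\LL(-3,r)$ is free for $r\ge3$.
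\end{lemma}

\begin{proof}
Put $\delta=d(c_3)$. Crossing runs on $c_0,c_1,c_2,c_3$ change by $3sk$, $2sl$,
$-2sk$, $\delta sl$ respectively. The two lists are $U_1,\dots,U_4$ and
$V_1,\dots,V_4$ below. The middle column gives a subword of the image, under
$f^k$ for the $U_i$ and under $g^l$ for the $V_i$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l}
\text{word}&\text{image contains}&\text{and hence}\\ \hline
U_1=1\,1\,1 & 0^{3k} & V_1\\
U_2=1\,1\,0\,1 & 1\;2^{-2k}\;1\;0^{1+3k}\;1
  & V_2\text{ if }k=-1,\text{ else }V_1\\
U_3=3\,2\,1\,\bar0\,\bar1\,\bar1 & 3\;2^{1-2k}\;1\;\bar0\;\bar1\;2^{2k}\;\bar1
  & V_3\\
U_4=\bar3\,2\,1\,\bar0\,1 & \bar3\;2\;1\;0^{3k-1}\;1
  & V_4\text{ if }k=1,\text{ else }V_1\\ \hline
V_1=0\,0\,0 & 0\;1^{2l}\;0\;1^{2l}\;0 & U_2\\
V_2=2\,2\,1\,\bar0\,\bar0 & 2\;3^{\delta l}\;2\;1\;\bar0\;1^{-2l}\;\bar0
  & U_3\text{ if }l>0,\text{ else }U_2\\
V_3=2\,2\,1\,\bar0\,\bar1\,\bar2 & 2\;3^{\delta l}\;2\;1\;\bar0\;1^{-1-2l}\;\bar2
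  & U_4\text{ if }l=-1,\text{ else }U_1\\
V_4=2\,1\,0\,0 & 2\;1^{1+2l}\;0\;1^{2l}\;0 & U_2
\end{array}
\]
The first row holds because one of the two interior vertices of $U_1$ lies on
$c_0$. The other rows are direct applications of Lemma \ref{rule}. Since $V_1$
lies along $c_0$, Lemma \ref{ping} applies.
\end{proof}

\begin{lemma}\label{two}
The group of $\LL(-2,r)$ is free for $r\ge4$.
\end{lemma}

\begin{proof}
Now put $\delta=d(c_4)$. Crossing runs on $c_0,\dots,c_4$ change by $2sk$, $2sl$,
$-2sk$, $2sl$, $-\delta sk$. Brackets denote the palindrome obtained by
reflecting a word in its first letter, so that $[0\,1\,1]=1\,1\,0\,1\,1$ and
$[0\,0]=0\,0\,0$.

The middle letter of each $U_i$ below is a crossing run, which $f^k$ changes to
$0^{1+2k}$. This contains $V_1$ unless $k=-1$. The table gives the images of the
$U_i$ under $f^{-1}$ and of the $V_i$ under $g^l$.
\[
\renewcommand{\arraystretch}{1.25}
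\begin{array}{l|l|l}
\text{word}&\text{image contains}&\text{and hence}\\ \hline
U_1=[0\,1\,1] & [\bar0\;1\;2\;2\;1] & V_2\\
U_2=[0\,1\,\bar2\,\bar3] & [\bar0\;1\;\bar2\;\bar3] & V_3\\
U_3=[0\,1\,\bar2\,3\,3] & [\bar0\;1\;2\;3\;4^{\delta}\;3] & V_4\\
U_4=[0\,1\,2\,3] & [\bar0\;1\;2\;2\;2\;3] & V_2\\ \hline
V_1=[0\,0] & [0\;1^{2l}\;0] & U_1\\
V_2=[\bar0\,1\,2\,2] & [\bar0\;1\;2\;3^{2l}\;2]
  & U_3\text{ if }l>0,\text{ else }U_2\\
V_3=[\bar0\,1\,\bar2\,\bar3] & [\bar0\;1^{1-2l}\;\bar2] & U_1\text{ if }l\ne1\\
V_4=[\bar0\,1\,2\,3\,4] & [\bar0\;1\;2\;3^{1+2l}\;4]
  & U_3\text{ if }l>0,\text{ else }U_2
\end{array}
\]
It remains to consider $V_3$ with $l=1$. At each end of $V_3$ there is a negative
run on $c_3$ next to $\bar2$. If it is returning it does not change, and if it is
crossing it changes by $-2$. In both cases it stays negative. So the image
contains $[\bar0\,\bar1\,\bar2\,\bar3]$, which is $U_4$. Lemma \ref{ping} applies
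as before.
\end{proof}

\subsection{The path $\LL(-3,2)$}

Here we use a combination argument, similar in spirit to that of Leininger and
Reid \cite{LR}.

\begin{lemma}\label{short}
The group of $\LL(-3,2)$ is free.
\end{lemma}

\begin{proof}
The surface is $\R^2/\Z^2$, marked at $(0,0)$ and $(0,\frac12)$. The curves of
$A$ are $y=\frac14$ and $y=\frac34$, and $B$ is $x=\frac12$. Up to inverting
them, the generators lift to
\[ f(x,y)=(x+\psi(y),y),\qquad g(x,y)=(x,y+x). \]
Here $\psi(0)=-2$, $\psi(\frac12)=1$, $\psi(y+1)=\psi(y)+2$, and $\psi$ is affine
between consecutive points of $\frac12\Z$. Both lifts fix $q=(0,1)$ and preserve
$\Lambda=\Z\times(\Z+\frac12)$. Let $\Omega=\R^2\setminus\Lambda$. Isotopies
lift, so it is enough to show that $f$ and $g$ generate a free group of
automorphisms of $\pi_1(\Omega,q)$.

Move the base point to the origin along a path $\eta$ from $0$ to $q$, which
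follows the $y$-axis except for a small detour to the left of $v=(0,\frac12)$.
Since $g\eta\simeq\eta$, the action of $g$ on $\pi=\pi_1(\Omega,0)$ is that of
the linear map $g$.

On $\Lambda$ the map $f$ agrees with the linear map $L(x,y)=(x+2y,y)$. The
straight-line isotopy from $f$ to $L$ moves $q$ along the horizontal segment
$\sigma$ from $(0,1)$ to $(2,1)$. Identify $\pi$ with its group of inner
automorphisms. Then $f=zL$ in $\operatorname{Aut}(\pi)$, where
$z=\eta\,\sigma\,(L\eta)^{-1}$. The loop $z$ is triangular and passes to the left
of both $v$ and $Lv=(1,\frac12)$. So it encloses only $v$, and it is homotopic to
the loop which goes straight to $v$, circles it clockwise and returns.

Let $\Gamma=\langle L,g\rangle<\operatorname{SL}_2(\Z)$. The segments from $0$ to
the points $u\in\Gamma v$ are disjoint except at $0$, and their interiors miss
$\Lambda$. So the corresponding loops $z_u$ freely generate a subgroup of $\pi$;
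indeed, finitely many of them become a basis once all other punctures are filled
in. The group $\Gamma$ permutes the $z_u$. It meets $\pi$ trivially, since it
acts faithfully on $\Lambda$, and the stabilizer of $v$ in $\Gamma$ is
$\langle g\rangle$. Therefore
\[
\langle\Gamma,z\rangle=\langle z_u\rangle\rtimes\Gamma
=\langle\Gamma,z\mid z^{-1}gz=g\rangle
=\langle\Gamma,f\mid f^{-1}gf=g'\rangle,\qquad g'=L^{-1}gL.
\]
The matrices $g$ and $g'$ are unipotent and $gg'$ has trace $-2$. So they freely
generate a subgroup $H<\Gamma$ (this is Sanov's theorem; see
\cite[Lemma 6.3]{Le}). As $H$ contains both associated subgroups of the HNN
extension, Britton's lemma gives
\[ \fg=\langle H,f\rangle=\langle g,g',f\mid f^{-1}gf=g'\rangle, \]
which is free on $f$ and $g$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

By Lemma \ref{reduce} and Theorem \ref{old}, it suffices to consider one
component, with at least one edge and a negative exponent. The curve $c$ carrying
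that exponent is heavy.

Suppose the group is not free. By Theorem \ref{trees} the component is a tree
with no other heavy curve, so all other exponents equal $1$. They cannot
alternate along $c$, so $c$ is a leaf and $m(c)$ is $-2$ or $-3$. By Lemma
\ref{branch} the tree is a path. By Lemmas \ref{three}, \ref{two} and
\ref{short}, it is $\LL(-3,1)$ or $\LL(-2,r)$ with $r\le3$. All of these are
recessive, which proves the first assertion.

For the converse, note that in a Dynkin diagram two vertices with the same
neighbors are leaves of $A_3$ or $D_n$. So a recessive component of the kind
considered is $\LL(-3,1)$ or $\LL(-2,r)$. When $r\ge3$ is excluded, Proposition
\ref{star} shows that its group is not free. \qed

\section{Configurations with disk faces}\label{disks}

Call a disk face with four corners a \emph{square}. Define the \emph{mass} of a
face to be $0$ if it is a square, $\frac12$ if it is any other disk face, and $1$
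if it is not a disk face. An edge path along a curve passes one face per edge on
each side. The mass of a side is the sum of the masses of these faces, counted
with repetition.

Let $P,Q\in A\cap B$ lie on a curve $c$, with $P=Q$ allowed. Consider the loop
which starts at $P$ and goes $|m(c)|$ times around $c$. We say that $P$ and $Q$
are \emph{separated along $c$} if this loop can be cut, at a passage through $Q$,
into two paths each having mass at least $1$ on both sides.

\begin{theorem}\label{cycles}
Let $P_0,\dots,P_{2n}=P_0$ be points of $A\cap B$, with $n\ge1$. Suppose that
$P_i$ and $P_{i+1}$ are separated along a curve of $A$ for even $i$, and along a
curve of $B$ for odd $i$. Then $\fg$ is free.
\end{theorem}

By Proposition \ref{hexagon}, the required mass cannot be lowered to $\frac12$.

\begin{theorem}\label{squares}
On any surface, if $A$ meets $B$ and every curve is heavy, then $\fg$ is free.
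Hence if $f$ and $g$ are any two non-commuting multi-twists, then
$\langle f^k,g^l\rangle$ is free whenever $|k|,|l|\ge2$.
\end{theorem}

\subsection{Arcs at infinity}

The reduction of Lemma \ref{reduce} preserves masses, so we assume it has been
made. On the unmarked torus all faces are squares, and $A$ and $B$ are single
curves. There Theorem \ref{cycles} is vacuous, and Theorem \ref{squares} follows
from Theorem \ref{old} after inverting generators if necessary.

In all other cases, choose a finite-area hyperbolic metric with cusps at the
marked points, make $A$ and $B$ geodesic, and lift everything to $\mathbb H^2$. A
disk face lifts to a compact convex polygon. A marked face lifts to a convex
region with one ideal point, its \emph{cusp}.

Let $e$ be an oriented edge from $p$ to $p'$. The line crossing $e$ at $p'$ cuts
off an open arc of $\partial\mathbb H^2$ on the side away from $p$. If a face
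bordering $e$ has a cusp, prolong the arc on that side up to the cusp. Call the
resulting open arc $J(e)$. It lies on the same side as $e$ of the line crossing
$e$ at $p$. In this section, a geodesic \emph{follows $A$ through $p$} if it has
an end in $J(e)$ for each of the two $A$-edges $e$ leaving $p$. We make the same
definition for $B$.

Fix a lift $\tilde a$ of a curve $a\subset A$, with primitive deck translation
$\tau$. Let $p_j$, $j\in\Z$, be its vertices in order, and let $\beta_j$ be the
lift of $B$ through $p_j$. Fix a side of $\tilde a$, and identify the ideal
boundary of that side with $\R$ so that the ends $s_j$ of the $\beta_j$ increase.
On this side, let $F_j$ be the face between $\beta_j$ and $\beta_{j+1}$ bordering
$\tilde a$. Let $e_j$ be the edge of $\beta_j$ leaving $p_j$, and $\ell_j$ the
lift of $A$ through its other end. Let $e_j'$ be the edge of $\beta_j$ leaving
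$p_j$ on the opposite side.

If $F_j$ is a square, then $\ell_j=\ell_{j+1}$. Conversely, if $\ell_j$ crosses
$\beta_{j+1}$, then $\tilde a,\beta_j,\ell_j,\beta_{j+1}$ bound a quadrilateral.
Any further line entering it would cross the interior of $e_j$ or of
$[p_j,p_{j+1}]$. So the quadrilateral is $F_j$, and $F_j$ is a square.

\begin{lemma}\label{nest}
Suppose the path along $\tilde a$ from $p_i$ to $p_j$ has mass at least $1$ on
the chosen side. Let $e$ be the edge leaving $p_j$ towards $p_i$. Then
$J(e_i)\subset J(e)$.
\end{lemma}

\begin{proof}
By symmetry let $i<j$. Let $F_t$ be the first face among $F_i,\dots,F_{j-1}$
which is not a square. Then $\ell_i=\ell_t$, and this line does not cross
$\beta_{t+1}$. If $F_t$ has a cusp $\xi$, then $s_t<\xi<s_{t+1}$, and $\xi$ is
not in the arc cut off by $\ell_t$. The arc $J(e_i)$ is prolonged to the right
only if $t=i$, and then only as far as $\xi$. Hence
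$J(e_i)\subset(-\infty,s_{t+1})$, and $J(e_i)\subset(-\infty,\xi)$ if $F_t$ has a
cusp.

If $t\le j-2$ we are done, since $J(e)\supset(-\infty,s_{j-1})$. If $t=j-1$, then
$F_t$ has mass $1$. So it has a cusp $\xi$, and $J(e)\supset(-\infty,\xi)$.
\end{proof}

\subsection{Proof of Theorem \ref{cycles}}

Suppose $P$ and $Q$ are separated along $a\subset A$, and put $D=|m(a)|d(a)$. Let
$p_0$ be a lift of $P$. Then $Q$ has a lift $p_q$, with $0<q<D$, such that
$[p_0,p_q]$ and $[p_q,p_D]$ have mass at least $1$ on both sides.

Let $\gamma$ be a geodesic which follows $B$ through $p_0$, so that its ends lie
in $J(e_0)$ and $J(e_0')$. Let $R$ and $R'$ be the complementary regions of the
lifts of $A$ which contain the interiors of $e_0$ and $e_0'$. Choose the lift
$\phi$ of $f^k$ which is the identity on $R$, away from a thin neighborhood of
$\partial R$. In the same sense, $\phi$ agrees with $\tau^{\pm km(a)}$ on $R'$.
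The endpoints of $J(e_0)$ and $J(e_0')$ are ideal points of $R$ and $R'$
respectively. So $\phi\gamma$ has its ends in $J(e_0)$ and $J(e'_{hD})$, where
$h=\pm k$.

Put $j=q$ if $h>0$, and $j=q-D$ if $h<0$. Then $p_j$ is a lift of $Q$ between
$p_0$ and $p_{hD}$, and the paths from $p_j$ to these two points have mass at
least $1$ on both sides. By Lemma \ref{nest}, applied on each side of $\tilde a$,
the geodesic with the ends of $\phi\gamma$ follows $A$ through $p_j$. The same
argument applies with $A$ and $B$ exchanged.

Let $X$ be the set of curves having a geodesic lift which follows $B$ through a
lift of some $P_i$ with $i$ even. Define $Y$ in the same way, using $A$ and odd
$i$. We have shown that $f^kX\subset Y$ and $g^lY\subset X$. The curve of $B$
through $P_0$ lies in $X$. It does not lie in $Y$, because every curve in $Y$
crosses $B$. Now apply Lemma \ref{ping}. \qed

\subsection{Proof of Theorem \ref{squares}}

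Choose intersecting curves $a\subset A$ and $b\subset B$ with $d(a)+d(b)$
maximal. We claim that one circuit of $a$ has mass at least $1$ on each side.

Suppose this fails on the chosen side, and put $d=d(a)$. The $F_j$ are not all
squares, for otherwise $\tau$ would preserve $\ell_0$. So, after renumbering,
$F_1,\dots,F_{d-1}$ are squares, while $F_0$ and $F_d=\tau F_0$ are compact faces
which are not squares. The line $\ell=\ell_1=\dots=\ell_d$ crosses
$\beta_1,\dots,\beta_d$, one of which is a lift of $b$. Thus $\ell$ is a lift of
a curve $a'\subset A$ meeting $b$, and $d(a')\le d$ by maximality.

The faces $F_0,\dots,F_d$ also occur consecutively along $\ell$. The primitive
deck translation $\tau'$ of $\ell$, in the appropriate direction, takes $F_0$ to
$F_{d(a')}$. This face is not a square, so $d(a')=d$ and $\tau'F_0=\tau F_0$. A
compact face has trivial stabilizer, so $\tau'=\tau$. This is impossible, as
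their axes differ, and the claim follows.

The same claim holds for $b$. Both curves are heavy, so any point $P\in a\cap b$
is separated from itself along $a$ and along $b$. Apply Theorem \ref{cycles} with
$P_0=P_1=P_2=P$. The second assertion follows because multi-twists about disjoint
multicurves commute. \qed

\section{Applications and questions}\label{applications}

\subsection{Proper powers}

Without disk faces, we obtain a complete answer whenever one generator is a
proper power of a multi-twist. More generally:

\begin{corollary}
Suppose there are no disk faces and every point of $A\cap B$ lies on a heavy
curve. Then $\fg$ fails to be free if and only if every component is a single
curve, an alternating star, or a pair $a,b$ with $i(a,b)=1$ and $|m(a)m(b)|\le3$.
\end{corollary}

\begin{proof}
If the group is not free, then by Theorem \ref{trees} each component with an edge
is a star centered at its only heavy curve, and is of one of the stated types.
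The converse follows from Lemma \ref{reduce}, Proposition \ref{star} and Theorem
\ref{old}.
\end{proof}

\subsection{Pseudo-Anosov automorphisms}

For positive multi-twists, every pseudo-Anosov element of $\fg$ has dilatation at
least Lehmer's number \cite[Theorem 6.2]{Le}. No such bound holds for mixed signs
in general. The braids
$\sigma_1\cdots\sigma_n\sigma_{n+1}^{-1}\cdots\sigma_{2n}^{-1}$ of Hironaka and
Kin \cite{HK} lift to products of two multi-twists, and their dilatations tend to
$1$. A lower bound on the valences restores a bound, whatever the signs.

\begin{proposition}
Suppose every face is a once-marked disk and $d(c)\ge3$ for all $c$. Then every
product $w=g^{l_n}f^{k_n}\cdots g^{l_1}f^{k_1}$, with $n\ge1$ and all exponents
nonzero, is pseudo-Anosov with dilatation at least $4^n$.
\end{proposition}

\begin{proof}
Suppose an essential curve $\gamma$ is periodic under $w$. Apply the syllables of
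$w$ to it one at a time, cyclically. Let $y_t$ be the number of edges of the type
kept at step $t$, that is, $B$-edges for a power of $f$ and $A$-edges for a power
of $g$. The edges of the other type number $y_{t-1}$ before this step and
$y_{t+1}$ after it.

If $y_t>0$, these edges form $y_t$ runs. By Lemma \ref{rule}, the lengths of a
run before and after the step add up to at least $2$, with equality only for a
returning run of length one. Hence $y_{t-1}+y_{t+1}\ge2y_t$, and this inequality
is strict if $y_t=0$. Periodicity forces equality at every step. So all $A$-runs
and $B$-runs of $\gamma$ are returning runs of length one. Then $\gamma$ turns
the same way at every vertex and encircles a marked point, a contradiction. By
the Nielsen--Thurston classification, $w$ is pseudo-Anosov.

By Lemma \ref{moves}(1), at each step every empty run becomes a run with at least
two interior vertices, and these are empty runs for the next step. So for
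$b\subset B$ the path $w^j(b)$ has at least $4^{nj}$ edges. The number of edges
is the intersection number with the arcs dual to the graph $A\cup B$, and its
exponential growth rate is the dilatation.
\end{proof}

\subsection{Questions}\label{questions}

\begin{question}
Is the group of $\LL(-2,3)$ free? Does a dominant component force freeness when
no exponent equals $-1$ but disk faces are allowed?
\end{question}

\begin{question}
Without disk faces, does every dominant tree which is not a star give a free
group, for all choices of signs?
\end{question}

\begin{question}
On a closed surface, is $\fg$ free whenever $i(a,b)\ge2$ for some $a\subset A$
and $b\subset B$?
\end{question}

\end{document}
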